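\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F_q}
\newcommand{\EE}{\mathbb E}
\newcommand{\Normal}{\mathcal N}
\newcommand{\LWE}{\mathsf{LWE}}
\newcommand{\LWR}{\mathsf{LWR}}
\newcommand{\LAR}{\mathsf{LAR}}
\newcommand{\GapSVP}{\mathsf{GapSVP}}
\newcommand{\SIVP}{\mathsf{SIVP}}
\newcommand{\Real}{\mathsf{Real}}
\newcommand{\Ideal}{\mathsf{Ideal}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ee}{\mathbf e}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\esm}{2^{-\Omega(\lambda)}}

\title{\bfseries Resampling Is Enough: A Short Proof of\\
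$\TC$ Pseudorandomness from Worst-Case Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rounding is the standard way to remove the noise from lattice-based
cryptography, but a polynomial modulus has usually come with a fixed
bound on the number of samples. Qian recently showed that learning with
algebraic rounding ($\LAR$) needs no such bound: for one polynomial-size
parameter family, any efficient distinguisher yields quantum algorithms
for $\GapSVP$ and $\SIVP$ with approximation factor $\widetilde O(q)$,
where $q$ is the modulus.

We give a short proof of this theorem. The earlier proof builds an
approximately uniform vector from Gaussian errors and then cancels its
correlations, order by order, with signed weights. We start from an
exactly uniform vector and resample parts of it from their conditional
laws, so there are no correlations to cancel. The resampling rests on one
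lemma, proved by a separating hyperplane: every law close enough to
uniform on $\FF$ is the exact law of a random nonconstant affine map at
each point of a given small set.

The resulting simulation has exponentially small error in place of
inverse-polynomial error. It works for all polynomially bounded primes
$q\ge\lambda^{38}$ and block dimensions $d\ge q$, where $\lambda$ is the
security parameter. This range contains Qian's family.
\end{abstract}

\section{Introduction}\label{sec:intro}

Pseudorandom functions are deterministic, while the learning with errors
problem ($\LWE$) owes its hardness to fresh noise. Qian~\cite{Qian26}
bridged this gap with a single rounding function of polynomial size,
through a long analytic argument. This paper answers the following
question.

\begin{quotation}\bfseries
Does the worst-case hardness of algebraic rounding have a short,
elementary proof?
\end{quotation}

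\paragraph{Pseudorandom functions.}
Banerjee, Peikert, and Rosen~\cite{BPR12} introduced learning with
rounding ($\LWR$) to obtain low-depth pseudorandom functions from
lattices. Their reduction from $\LWE$ uses a superpolynomial modulus.
Alwen, Krenn, Pietrzak, and Wichs~\cite{AKPW13} and Bogdanov, Guo, Masny,
Richelson, and Rosen~\cite{BGMRR16} allow a polynomial modulus, provided
that it is chosen after the number of samples. Ding, Jain, and
Komargodski~\cite{DJK26} construct pseudorandom functions in
$\mathrm{NC}^1$ from polynomial-modulus $\LWE$ by a different route.

\paragraph{Algebraic rounding.}
Qian~\cite{Qian26} rounds a whole block of linear measurements and adds up
the results. His parameters are fixed before the adversary, the inputs are
exactly uniform, and the function can be evaluated in $\TC$. His security
proof is the only one we know of. Most of it is spent on one task, which is
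to turn Gaussian errors into a nearly uniform input with label zero by an
invertible affine map. We carry out that task differently.

\subsection{Our Results}\label{sec:results}

Let $\ee_j$ be the $j$th unit vector. For a prime $q$ and an integer
$d\ge q$, define the integer matrix $T$ and the label map
$f\colon\FF^d\to\FF$ by
\begin{equation}\label{eq:T}
 T=\Bigl[\ee_1-\ee_2\Bigm|\cdots\Bigm|\ee_{d-1}-\ee_d\Bigm|
   \sum_{j=1}^q\ee_j\Bigr],
 \qquad
 f(x)=\sum_{j=1}^d\Bigl\lfloor\frac{(Tx)_j}{q}\Bigr\rfloor\bmod q,
\end{equation}
where $x$ is lifted to $\ZZ^d$. The table $\Real_t$ consists of $t$
examples $(M,f(Ms))$, with independent uniform matrices
$M\in\FF^{d\times N}$ and one uniform secret $s\in\FF^N$. In the table
$\Ideal_t$ the labels are independent and uniform.

\paragraph{The parameter range.}
Call a family \emph{admissible} if $N=\lambda$, the modulus
$q\ge\lambda^{38}$ is prime, $d\ge q$, and both $q$ and $d$ are
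polynomially bounded and computable in time polynomial in $\lambda$.
The family of~\cite{Qian26} is admissible: there $q$ is the least prime
that is at least $2^{16}(\lambda+2)^{64}$, and
$d=q(\lambda+2)^{96}+2(\lambda+2)^{128}$. The following statement
therefore contains~\cite[Theorem~1.1]{Qian26}.

\begin{theorem}[Main reduction]\label{thm:main}
Fix an admissible family. Suppose that a uniform quantum polynomial-time
(QPT) algorithm distinguishes the classical tables $\Real_t$ and
$\Ideal_t$ with nonnegligible advantage, for some polynomially bounded
$t=t(\lambda)$. Then there are uniform QPT algorithms for worst-case
$\GapSVP_\gamma$ and $\SIVP_\gamma$ on general lattices of dimension $N$,
with $\gamma=\widetilde O(q)$.
\end{theorem}

As in~\cite{Qian26}, if the advantage exceeds an inverse polynomial only
on an infinite set of values of $\lambda$, then the lattice algorithms
succeed in all large dimensions from that set. Apart from textbook facts,
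the only result we quote is Regev's reduction from lattice problems to
$\LWE$. We have not tried to optimize the exponent $38$.

\subsection{Technical Overview}\label{sec:overview}

The reductions run in the order
\[
 \{\GapSVP,\SIVP\}
 \xrightarrow{\ \text{\cite{Regev09}}\ }\text{Gaussian }\LWE
 \xrightarrow{\ \text{Sections \ref{sec:reduction}--\ref{sec:transport}}\ }
 \text{decisional }\LAR .
\]

\paragraph{I. What has to be sampled.}
A block of $\LWE$ samples hides an integer error vector $u$. The
reduction cannot see $u$, but it can apply an affine map to it. We need a
random affine map of full rank whose value at $u$, reduced modulo $q$, is
uniform on $\{0,\dots,q-1\}^d$. The reduction modulo $q$ must leave the
sum of the coordinates unchanged, since any net carry changes the label.

A public center plus noise produces no carry if the center is far from
$0$ and $q-1$. Such coordinates cannot be uniform up to the ends of the
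interval, and a uniform vector has many entries near those ends.

\paragraph{II. Pairing the exceptional coordinates.}
The uniform law is a mixture of ``center plus noise'' and a remainder. We
give the remainder a small weight $\eta$, but one much larger than the
ends of the interval require. The remainder is then itself close to
uniform. A coordinate drawn from it is called a \emph{head}.

Heads are rare, so each can be given many centers of its own. A head with
value $X$ picks one of these centers $c$ at random, subject to the sum
$m=X+c$ being close to $q$. Now forget $X$ and $c$, and remember everything
else. Almost every value of $X$ had about the same number of centers to
choose from, so the conditional law $\mu$ of $X$ is still close to uniform.

\paragraph{III. Resampling along a line.}
Replacing $(X,c)$ by $(X',m-X')$, for a fresh $X'\sim\mu$, does not change
the joint law of the coordinates. We take $X'=\ell(u_h)$, where $u_h$ is a
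hidden error and $\ell$ is a random nonconstant affine map that has law
$\mu$ at every small input. The two coordinates may wrap around modulo
$q$, but their carries are opposite. The remaining hidden errors supply the
noise that is added to the centers.

\subsection{Applications and Relation to Prior Work}\label{sec:prior}

\paragraph{What comes from the earlier proof.}
The problem, the theorem, and the plan of transporting errors to the zero
fiber of $f$ are due to Qian~\cite{Qian26}. So are the lattice description
in Section~\ref{sec:lar}, the use of pairs with sum near $q$ whose carries
cancel, and the use of one extra column with sum $q$. Qian also constructs
random affine maps with prescribed laws at all small inputs, for the
particular laws his gadgets need, by a Neumann series and a positivity
estimate~\cite[Section~8]{Qian26}. Lemma~\ref{lem:lines} is a
one-variable counterpart that assumes only closeness to uniform in
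statistical distance. We prove everything that we use from~\cite{Qian26}.

\paragraph{What is replaced.}
In~\cite[Section~9]{Qian26} the joint law is corrected by a signed weight
that cancels Fourier coefficients up to a fixed order. This takes a graded
linear system, a bound on all remaining coefficients, moment estimates,
and clipping, and it gives a separate sampler for each inverse-polynomial
accuracy. Lemmas~\ref{lem:split} and~\ref{lem:pair} replace all of these
steps. We also work directly with continuous Gaussian errors. Our affine
map may read their fractional parts, which are public, so it is not
source-independent in Qian's sense. The theorem does not need that
property.

\paragraph{Standard tools.}
Adding a Gaussian of complementary covariance is the noise
rerandomization of Katsumata and Yamada~\cite{KY16}; see also
Peikert~\cite{Peikert10}. Testing a guess for one coordinate of the secret
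follows Regev's search-to-decision reduction~\cite{Regev09}. Proving that
prescribed marginals exist by duality is classical~\cite{Strassen65}, as is
splitting a law into a convenient part and a
remainder~\cite{Nummelin78}. The resampling in step~III is a Gibbs update.

\paragraph{Consequences.}
Qian derives from the main theorem a post-quantum weak pseudorandom
function in $\TC$ and the hardness of learning two-hidden-layer ReLU
networks from noiseless examples on a finite
grid~\cite[Section~10]{Qian26}. Those deductions do not depend on how the
theorem is proved, and we do not repeat them. Neither proof settles
ordinary $\LWR$ with a polynomial modulus and unboundedly many samples.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:lar} fix notation and describe the
fibers of $f$. Section~\ref{sec:reduction} reduces $\LWE$ to $\LAR$,
assuming a transport. Sections~\ref{sec:lines} and~\ref{sec:pair} prove
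the lemmas from which Section~\ref{sec:transport} builds one.
Section~\ref{sec:applications} deduces Theorem~\ref{thm:main}, and
Appendix~\ref{app:precision} deals with finite precision.

\section{Preliminaries}\label{sec:prelim}

Fix an admissible family and assume that $\lambda$ is sufficiently large.
We identify $\FF$ with $[q]=\{0,\dots,q-1\}$ and write $[x]_q$ for the
representative of an integer $x$. Floors of vectors are taken entrywise,
and $\Sigma(v)$ is the sum of the entries of $v$.

\subsection{Probability Laws}

The uniform law on a set $S$ is $U_S$, and $U=U_{[q]}$. We write $\Delta$
for statistical distance and $\approx$ for statistical distance $\esm$.
Since $q$ and $d$ are polynomially bounded, this notation absorbs factors
polynomial in them. We use two standard tail bounds. A centered Gaussian
exceeds $\sqrt\lambda$ standard deviations in absolute value with
probability at most $2e^{-\lambda/2}$. A sum $Z$ of independent indicators
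satisfies Chernoff's bound
\[
 \Pr\bigl[|Z-\EE Z|>\epsilon\,\EE Z\bigr]\le 2e^{-\epsilon^2\EE Z/3}
 \qquad(0<\epsilon\le1).
\]

\subsection{Lattices and Learning with Errors}

The problem $\GapSVP_\gamma$ asks whether the shortest nonzero vector of a
lattice has length at most a given number or more than $\gamma$ times that
number. The problem $\SIVP_\gamma$ asks for $N$ linearly independent
lattice vectors whose maximum length is within a factor $\gamma$ of the
least possible.

An $\LWE$ sample with secret $s\in\FF^N$ and deviation $\sigma$ is a pair
$(a,b)$, where $a\in\FF^N$ is uniform and
\[
 b=\langle a,s\rangle+\xi\bmod q\ \in[0,q)
\]
for an independent real error $\xi\sim\Normal(0,\sigma^2)$.

\begin{theorem}[{Regev~\cite[Theorem~3.1 and Section~3.3]{Regev09}}]
\label{thm:regev}
Let $2\sqrt N<\sqrt{2\pi}\,\sigma<q$. Suppose that a polynomial-time
algorithm recovers every secret $s$ from polynomially many $\LWE$ samples
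with probability $1-2^{-\Omega(N)}$. Then there are QPT algorithms for
$\GapSVP_\gamma$ and $\SIVP_\gamma$ in dimension $N$, with
$\gamma=\widetilde O(Nq/\sigma)$.
\end{theorem}

The reduction is uniform and calls the solver only in dimension $N$. As
usual, the solver may be quantum: its answer is a fixed string up to
exponentially small error, so it can be run coherently and then
uncomputed~\cite{BBBV97}. From now on $\sigma=\lambda=N$, which gives
$\gamma=\widetilde O(q)$.

\section{Learning with Algebraic Rounding}\label{sec:lar}

Let $\Lambda=\{v\in\ZZ^d: q\mid\Sigma(v)\}$ and $W=\Lambda\cap[q]^d$, so
that $|W|=q^{d-1}$. Let $F_0=f^{-1}(0)$ be the \emph{zero fiber}. Products
with $T^{-1}$ are computed over the rationals before any reduction
modulo $q$.

\begin{lemma}[Image lattice]\label{lem:basis}
Let $v\in\ZZ^m$ satisfy $\Sigma(v)=q$. The columns of
$[\ee_1-\ee_2\mid\cdots\mid\ee_{m-1}-\ee_m\mid v]$ are a basis of
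$\{x\in\ZZ^m:q\mid\Sigma(x)\}$, and this matrix has determinant $\pm q$.
In particular, $T\ZZ^d=\Lambda$ and $\det T=\pm q$.
\end{lemma}

\begin{proof}
The columns lie in the stated lattice, which has index $q$ in $\ZZ^m$. Any
vector of that lattice has sum zero after subtracting a multiple of $v$,
and the consecutive differences generate all integer vectors of sum zero.
\end{proof}

Replacing $x$ by $x+qx'$ adds $\Sigma(Tx')\in q\ZZ$ to the sum
in~\eqref{eq:T}. Hence $f$ does not depend on the lift of its input. Put
$r=T^{-1}(q\ee_1)\in\ZZ^d$.

\begin{lemma}[Fibers]\label{lem:fibers}
The map $w\mapsto T^{-1}w\bmod q$ is a bijection from $W$ to $F_0$. The
map $(x,y)\mapsto x+yr$ is a bijection from $F_0\times\FF$ to $\FF^d$, and
$f(x+yr)=y$ for $x\in F_0$.
\end{lemma}

\begin{proof}
For $w\in W$ and $y\in[q]$, the integer vector $x'=T^{-1}w+yr$ satisfies
$Tx'=w+qy\ee_1$. Thus $f(x')=y$ and $Tx'\equiv w\pmod q$, so $x'\bmod q$
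determines $(w,y)$. There are $q^d$ such pairs, so
$(w,y)\mapsto x'\bmod q$ is a bijection onto $\FF^d$. Both claims follow.
\end{proof}

\section{From Gaussian $\LWE$ to Decisional $\LAR$}\label{sec:reduction}

For a block of $d$ errors $\xi\sim\Normal(0,\lambda^2I_d)$, write
\[
 \xi=u+\theta,\qquad u=\fl\xi\in\ZZ^d,\qquad\theta\in[0,1)^d.
\]
The $\LWE$ responses have the same fractional parts as the errors. Hence
$\theta$ is public and $u$ is hidden.

\begin{definition}[Transport]\label{def:transport}
A \emph{transport} is a probabilistic polynomial-time algorithm that reads
$\theta$ and either rejects or outputs $Q\in\GL_d(\FF)$ and
$\beta\in\FF^d$. Over the choice of $\xi$ and its own coins, it accepts
with probability at least $1/(2q)$, and conditioned on acceptance,
$Qu+\beta\approx U_{F_0}$.
\end{definition}

\begin{theorem}[Simulating $\LAR$ tables]\label{thm:simulate}
Suppose that a transport exists. There is a probabilistic polynomial-time
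algorithm with the following property. Given $\LWE$ samples with any
secret $s$, an index $i$, a guess $g\in\FF$, and a polynomially bounded
length $t$, it outputs a table whose law is $\approx\Real_t$ if $g=s_i$
and $\approx\Ideal_t$ otherwise.
\end{theorem}

\begin{proof}
Let $s'\ne0$ be the vector $-s$ with its $i$th entry replaced by $1$. Given
a sample $(a,b)$ with error $\xi_j$, let $a'$ be $a$ with its $i$th entry
replaced by $\fl b-ga_i$. Then, in $\FF$,
\[
 \langle a',s'\rangle=u_j+(s_i-g)a_i .
\]
This inner product and the $N-1$ unchanged entries determine $a'$. Stack
$d$ such vectors as the rows of a matrix $A$, and condition on $\xi$. If
$g=s_i$, then $A$ is uniform subject to $As'=u$. If $g\ne s_i$, then $A$ is
uniform on $\FF^{d\times N}$.

Run the transport on $\theta$, and repeat with fresh samples until it
accepts. We allow $\lambda q$ attempts, which all fail with probability at
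most $e^{-\lambda/2}$; in that case any example may be output. On
acceptance, draw a uniform $y\in\FF$ and output the example $(M,y)$, where
\[
 M=QA+(\beta+yr)\,\ee_i^{\mathsf T}\in\FF^{d\times N}.
\]
Condition on $\xi$, on the coins of the transport, and on $y$. The map
$A\mapsto M$ is then a bijection.

If $g\ne s_i$, the matrix $M$ is conditionally uniform, so $(M,y)$ is an
ideal example. If $g=s_i$, then $M$ is conditionally uniform subject to
\[
 Ms'=x,\qquad\text{where } x=(Qu+\beta)+yr .
\]
By Definition~\ref{def:transport} and Lemma~\ref{lem:fibers},
$(x,y)\approx(x^*,f(x^*))$ for a uniform $x^*\in\FF^d$. A uniform matrix
$M^*$ can be drawn by first drawing the uniform vector $M^*s'$ and then
drawing $M^*$ subject to that value. Hence $(M,y)\approx(M^*,f(M^*s'))$.

Produce $t$ independent examples in this way, and multiply all their
matrices on the right by one uniform $G\in\GL_N(\FF)$. This preserves the
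ideal table. It turns a real table with secret $s'$ into one with the
uniform nonzero secret $G^{-1}s'$, which is within $q^{-N}$ of $\Real_t$.
\end{proof}

\section{Calibrating a Random Affine Map}\label{sec:lines}

A \emph{line} is a map $\ell(u)=\ell(0)+\kappa u$ on $\FF$ with slope
$\kappa\ne0$. The value of a uniformly random line at any input is uniform.
The next lemma shows that every nearby law can be attained exactly.

\begin{lemma}[Lines with prescribed marginals]\label{lem:lines}
Let $E\subseteq\FF$ have size $n\ge2$, where $n^2\le q$. Let $\mu$ be a law
on $\FF$ with $\Delta(\mu,U)\le n^{-2}$. Then there is a random line $\ell$
such that $\ell(u)$ has law exactly $\mu$ for every $u\in E$. If $\mu$ is
rational, a law for $\ell$ can be computed in time polynomial in $q$ and
the bit length of $\mu$.
\end{lemma}

\begin{proof}
The claim is that the point $(\mu)_{u\in E}$ of $(\RR^q)^E$ is a convex
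combination of the points $(\text{unit mass at }\ell(u))_{u\in E}$, as
$\ell$ ranges over the lines. This is a linear program with $q(q-1)$
variables, so it suffices to prove that it is feasible.

Suppose it is not. A separating hyperplane gives functions
$\phi_u\colon\FF\to\RR$ and a number $\zeta$ with
\[
 \sum_{u\in E}\EE_\mu\phi_u<\zeta\le\sum_{u\in E}\phi_u(\ell(u))
 \qquad\text{for every line }\ell .
\]
Subtract constants so that every $\phi_u$ has minimum zero. Then
$\zeta>0$, and we rescale so that $\zeta=1$. Replacing each $\phi_u$ by
$\min\{\phi_u,1\}$ preserves both inequalities, so we may assume that
$0\le\phi_u\le1$.

Put $S=\sum_u\EE_U\phi_u$. Choose $u_0$ with $\EE_U\phi_{u_0}\ge S/n$, and
choose $x_0$ with $\phi_{u_0}(x_0)=0$. Average the right-hand inequality
over the $q-1$ lines with $\ell(u_0)=x_0$. For $u\ne u_0$ the value
$\ell(u)$ is uniform on $\FF\setminus\{x_0\}$, so
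\[
 1\le\frac q{q-1}\sum_{u\ne u_0}\EE_U\phi_u
  \le\frac q{q-1}\cdot\frac{n-1}n\,S .
\]
Since $q\ge n^2$, this gives $S\ge(1-n^{-2})\,n/(n-1)=1+1/n$. Therefore
\[
 \sum_{u\in E}\EE_\mu\phi_u\ge S-n\,\Delta(\mu,U)\ge1,
\]
which contradicts the left-hand inequality.
\end{proof}

\section{Heads, Centers, and Safe Pairing}\label{sec:pair}

\subsection{Choosing the Parameters}

Set
\begin{gather*}
 B=\lceil\lambda^{3/2}\rceil,\qquad E=\{-B,\dots,B\},\qquad n=2B+1,\\
 \tau=2\lambda\sqrt q,\qquad R=\lceil2B\sqrt q\,\rceil,\qquad
 I=\{R,\dots,q-1-R\},\\
 \delta=\lambda^{-4},\qquad k=\lambda^{13},\qquad\eta=1/(4k),\qquad
 K=\lceil\delta q\rceil .
\end{gather*}
Here $E$ is the range of one hidden error. Centers will lie in $I$ and
receive noise of deviation $\tau$ and range $R$. Each head will have $k$
centers, and $K$ is the tolerance in a pair sum. Since $d\ge q\ge\lambda^{38}$,
we have $R/q=O(\lambda^{-17.5})$, and so
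\begin{equation}\label{eq:params}
 2R\le\delta\eta q\le K,\qquad \delta=o(n^{-2}),\qquad n^2\le q,\qquad
 k\delta^3=\lambda,\qquad \eta d\ge\lambda .
\end{equation}

Let $\chi$ be the law of the floor of $\Normal(0,\tau^2)$. By the Gaussian
tail bound, $\chi$ has mass $\esm$ outside $[-R,R]$, and each hidden error
$u_j$ lies outside $E$ with probability $\esm$. Fix a rational law
$\bar\chi\approx\chi$ supported on $\{-R,\dots,R\}$.

\subsection{Splitting the Uniform Law}

Let $\rho$ be the law of $c+z$ for independent $c\sim U_I$ and
$z\sim\bar\chi$. It is supported on $[q]$.

\begin{lemma}[Splitting]\label{lem:split}
There is a rational law $\nu$ on $[q]$ with $U=\eta\nu+(1-\eta)\rho$ and
$\Delta(\nu,U)\le\delta$.
\end{lemma}

\begin{proof}
The identity defines $\nu$ as a function of total mass one. Every value of
$\rho$ is at most $1/|I|$, and $|I|\ge q(1-\delta\eta)$. Hence, for all
$x\in[q]$,
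\[
 \eta\nu(x)\ge\frac1q\Bigl(1-\frac{1-\eta}{1-\delta\eta}\Bigr)
 =\frac1q\cdot\frac{\eta(1-\delta)}{1-\delta\eta}
 \ge\frac{\eta(1-\delta)}q .
\]
So $\nu\ge(1-\delta)U$ pointwise, which proves both claims.
\end{proof}

\subsection{The Conditional Law of a Head}

For $x\in[q]$, define the window
\[
 I(x)=\{c\in I:|x+c-(q-1)|\le K\}.
\]

\begin{definition}[Pairing experiment]\label{def:pair}
Draw $X\sim\nu$ and $c_1,\dots,c_k\sim U_I$ independently. Choose the
\emph{partner} $p$ uniformly among the indices with $c_p\in I(X)$, and put
$m=X+c_p\in\ZZ$. The \emph{view} is $V=(p,m,(c_i)_{i\ne p})$, or $V=\bot$
if there is no such index. Let $\mu_V$ be the conditional law of $X$ given
$V$. The view is \emph{good} if $V\ne\bot$ and
$\Delta(\mu_V,U)\le n^{-2}$.
\end{definition}

\begin{lemma}[Pairing]\label{lem:pair}
For $V\ne\bot$, the law $\mu_V$ is rational and computable in polynomial
time. The view is good with probability $1-\esm$.
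\end{lemma}

\begin{proof}
Fix a possible view $V\ne\bot$. The value $X=x$ is consistent with it
exactly when $c_p=m-x$ lies in $I$. In that case the partner was chosen
among
\[
 D(x)=1+\#\{i\ne p:c_i\in I(x)\}
\]
indices. Bayes' rule therefore gives
\begin{equation}\label{eq:posterior}
 \mu_V(x)\ \propto\ \nu(x)\,\frac{\mathbf 1[m-x\in I]}{D(x)},
\end{equation}
which proves the first claim.

Call $x$ \emph{central} if $K+R\le x\le q-1-K-R$. Only $O(\delta q)$ points
are not central. If $x$ is central, then $|I(x)|=2K+1$, and $m-x\in I$
because $|m-(q-1)|\le K$. For every $x$ we have
$|I(x)|\ge K-R+1\ge(2K+1)/4$.

Let $Z(x)=\#\{i:c_i\in I(x)\}$ and $Z_0=k(2K+1)/|I|\ge2k\delta$. The mean
of $Z(x)$ equals $Z_0$ for central $x$ and is at least $Z_0/4$ for all
$x$. Since $\delta^2Z_0\ge2\lambda$, Chernoff's bound shows that, except
with probability $2qe^{-\lambda/6}$, every $Z(x)$ is within a factor
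$1\pm\delta$ of its mean.

Suppose that this holds. Then $Z(X)>0$, so $V\ne\bot$. Also $D(x)$ is
$Z(x)$ or $Z(x)+1$, and $1/Z_0\le\delta$. Hence the weight
\[
 \omega(x)=\mathbf 1[m-x\in I]\,\frac{Z_0}{D(x)}
\]
lies in $[0,5]$ for all $x$, and equals $1+O(\delta)$ for central $x$.
Together with Lemma~\ref{lem:split}, this gives
\[
 \|\nu\omega-U\|_1\le5\|\nu-U\|_1+\|U\omega-U\|_1=O(\delta).
\]
In particular, $\nu\omega$ has total mass $1+O(\delta)$. Its normalization
is $\mu_V$ by~\eqref{eq:posterior}. So $\Delta(\mu_V,U)=O(\delta)$, which
is at most $n^{-2}$ by~\eqref{eq:params}.
\end{proof}

\section{Affine Fiber Transport}\label{sec:transport}

\subsection{The Sampler}

On input $\theta$, the sampler performs the following steps. An abort
counts as a rejection.

\begin{enumerate}
\item \emph{Split.} Put each index of $\{1,\dots,d\}$ in the set $H$ of
heads independently with probability $\eta$, and let $J$ be the
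complement. Draw $X_h\sim\nu$ for $h\in H$ and $c_j\sim U_I$ for $j\in J$,
all independently. Abort if $|H|>d/(2k)$. Otherwise $k|H|\le d/2\le|J|$,
and a fixed rule depending only on $H$ assigns to the heads disjoint sets
of $k$ indices from $J$.

\item \emph{Pair.} For each head $h$, run the pairing experiment on $X_h$
and its own $k$ centers. Abort unless all views are good. Otherwise we
obtain distinct partners $p(h)\in J$, sums $m_h$, and conditional laws
$\mu_h$.

\item \emph{Choose lines.} Independently for each head, draw a line
$\ell_h$ from Lemma~\ref{lem:lines} for the set $E$ and the law $\mu_h$.
Regard $\ell_h$ as an affine function on $\ZZ$ with integer coefficients
and slope $\kappa_h\not\equiv0\pmod q$.

\item \emph{Complete the noise.} Since $|J|\ge q/2$, there is a vector
$v\in\{0,1,2\}^J$ with $\Sigma(v)=q$. Let $T_J$ be the matrix of
Lemma~\ref{lem:basis} for the first such $v$, with rows and columns indexed
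by $J$. The difference columns have operator norm at most $2$, so
$\|T_J\|^2\le4+\|v\|^2\le4+2q<\tau^2/\lambda^2$. Draw
\[
 \psi\sim\Normal\bigl(0,\ \tau^2I_{|J|}-\lambda^2T_JT_J^{\mathsf T}\bigr),
 \qquad\text{and put}\quad o=\fl{T_J\theta_J+\psi}.
\]

\item \emph{Assemble.} For $x\in\ZZ^H$ and $z\in\ZZ^J$, define
$\Gamma(x,z)\in\ZZ^d$ by
\begin{equation}\label{eq:Gamma}
 \Gamma_h=x_h,\qquad
 \Gamma_{p(h)}=m_h-x_h+z_{p(h)},\qquad
 \Gamma_j=c_j+z_j\ \text{ for all other }j\in J .
\end{equation}
Compute the integer matrix $P$ and the integer vector $v_0$ such that, for
every $u\in\ZZ^d$,
\[
 Pu+v_0=\Gamma\bigl((\ell_h(u_h))_{h\in H},\ T_Ju_J+o\bigr).
\]
Reject if $v_0\notin\Lambda$. Otherwise output $Q=T^{-1}P$ and
$\beta=T^{-1}v_0$, reduced modulo $q$.
\end{enumerate}

\subsection{Validity and Accuracy}

\begin{theorem}[Gaussian transport]\label{thm:transport}
The sampler is a transport in the sense of
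Definition~\ref{def:transport}.
\end{theorem}

\begin{proof}
Every table and linear program above has polynomial size, so the sampler
runs in polynomial time. It aborts with probability $\esm$, by Chernoff's
bound with $\EE|H|=d/(4k)\ge\lambda$ and by Lemma~\ref{lem:pair}.

\smallskip\noindent\emph{Invertibility.}
Column $h\in H$ of $P$ is $\kappa_h(\ee_h-\ee_{p(h)})$, and the columns
indexed by $J$ are those of $T_J$, extended by zero. All of them lie in
$\Lambda=T\ZZ^d$. Thus $T^{-1}P$ is integral, and so is $T^{-1}v_0$ on
acceptance. With the heads listed first, $P$ is block triangular with
diagonal blocks $\operatorname{diag}(\kappa_h)$ and $T_J$.
Lemma~\ref{lem:basis} gives
\[
 \det(T^{-1}P)=\pm\prod_{h\in H}\kappa_h\not\equiv0\pmod q .
\]

\smallskip\noindent\emph{The joint law.}
Now let $u$ be the actual hidden error. If there is no abort, define
\[
 X'_h=[\ell_h(u_h)]_q,\qquad z=T_Ju_J+o,\qquad w=\Gamma(X',z),
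\]
and otherwise put $w=\bot$. We claim that $w\approx U_{[q]^d}$, as an
integer vector.

For comparison, draw fresh independent $\bar z_j\sim\bar\chi$ for $j\in J$,
and set $w^*_h=X_h$ for $h\in H$ and $w^*_j=c_j+\bar z_j$ for $j\in J$.
The coordinates of $w^*$ are independent with law $\eta\nu+(1-\eta)\rho$.
By Lemma~\ref{lem:split}, $w^*$ is exactly uniform on $[q]^d$.

Condition on $H$, on all the views, and on the centers that were assigned
to no head. These data are independent of $\xi$. They determine whether
the sampler aborts, and if it does not, they determine $\Gamma$ and the
laws $\mu_h$. Fix data for which it does not abort. Since
$c_{p(h)}=m_h-X_h$, we have
\[
 w^*=\Gamma(X,\bar z).
\]
The pairing experiments use disjoint sets of independent variables, so the
conditional law of $(X,\bar z)$ is
$\bigl(\bigotimes_h\mu_h\bigr)\otimes\bar\chi^{\otimes J}$.

It remains to compare this with the conditional law of $(X',z)$. Since
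$T_Ju_J$ is integral,
\[
 z=\fl{T_J\xi_J+\psi},\qquad
 T_J\xi_J+\psi\sim\Normal(0,\tau^2I_{|J|}).
\]
Hence $z$ has law $\chi^{\otimes J}$, and it is independent of the lines
and of $u_H$. For each fixed $u_H\in E^H$, Lemma~\ref{lem:lines} shows that
$X'$ has law exactly $\bigotimes_h\mu_h$. The conditional laws of $(X',z)$
and $(X,\bar z)$ are therefore within
\[
 \Pr[u_H\notin E^H]+d\,\Delta(\chi,\bar\chi)=\esm
\]
of each other. Applying $\Gamma$, averaging over the fixed data, and adding
the probability of an abort proves the claim.

\smallskip\noindent\emph{Carries and acceptance.}
Suppose that there is no abort. By~\eqref{eq:Gamma},
\[
 Pu+v_0-w=\sum_{h\in H}\bigl(\ell_h(u_h)-X'_h\bigr)(\ee_h-\ee_{p(h)})
 \ \in\ q\Lambda .
\]
Since $Pu\in\Lambda$, the sampler accepts exactly when $w\in\Lambda$. In
that case, applying $T^{-1}$ gives
\[
 Qu+\beta\equiv T^{-1}w\pmod q .
\]
A uniform element of $[q]^d$ lies in $\Lambda$ with probability $1/q$. By
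the claim, the sampler accepts with probability $1/q\pm\esm\ge1/(2q)$.
Conditioning on this event multiplies the statistical error by $O(q)$, so
$w\approx U_W$ given acceptance. Lemma~\ref{lem:fibers} now yields
$Qu+\beta\approx U_{F_0}$.
\end{proof}

\section{Application to Worst-Case Lattice Problems}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal D$ be the distinguisher. Choose a constant integer $C$ such
that, for all $\lambda$ in an infinite set, $t(\lambda)\le\lambda^C$ and
the advantage is at least $\lambda^{-C}$. We solve $\LWE$ with an
arbitrary secret $s$ for every large $\lambda$ in this set.

Theorems~\ref{thm:simulate} and~\ref{thm:transport} provide a simulator.
For each index $i$, guess $g\in\FF$, and length $t'\le\lambda^C$, let
$\pi(i,g,t')$ be the probability that $\mathcal D$ accepts the simulated
table. Let $\pi(t')$ be the probability that it accepts $\Ideal_{t'}$.
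Estimate each of these polynomially many numbers from
$O(\lambda^{2C+1})$ independent runs. By Hoeffding's inequality, all the
estimates are accurate to within $\lambda^{-C}/8$, except with probability
$\esm$.

If $g\ne s_i$, then $|\pi(i,g,t')-\pi(t')|\le\esm$ for every $t'$. If
$g=s_i$, this difference is at least $\lambda^{-C}-\esm$ for
$t'=t(\lambda)$. So $s_i$ is the only guess for which the two estimates
differ by more than $\lambda^{-C}/2$ at some length. This recovers $s$ with
probability $1-\esm$. The algorithm is uniform QPT even if $t(\lambda)$ is
not computable, because it tries every length. Theorem~\ref{thm:regev},
with $\sigma=N$, gives the lattice algorithms with
$\gamma=\widetilde O(q)$.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI model. The proofs
have not been checked in a proof assistant.

\begin{thebibliography}{BGMRR16}

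\bibitem[AKPW13]{AKPW13}
J.~Alwen, S.~Krenn, K.~Pietrzak, and D.~Wichs.
Learning with rounding, revisited: New reduction, properties and
applications. In \emph{CRYPTO}, 2013.

\bibitem[BBBV97]{BBBV97}
C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani.
Strengths and weaknesses of quantum computing.
\emph{SIAM Journal on Computing}, 26(5), 1997.

\bibitem[BGMRR16]{BGMRR16}
A.~Bogdanov, S.~Guo, D.~Masny, S.~Richelson, and A.~Rosen.
On the hardness of learning with rounding over small modulus.
In \emph{TCC}, 2016.

\bibitem[BPR12]{BPR12}
A.~Banerjee, C.~Peikert, and A.~Rosen.
Pseudorandom functions and lattices. In \emph{EUROCRYPT}, 2012.

\bibitem[DJK26]{DJK26}
Y.~Ding, A.~Jain, and I.~Komargodski.
Pseudorandom functions in $\mathrm{NC}^1$ from LWE/LPN/CDH (or: How to
build low-depth PRFs, generically). arXiv:2608.25213, 2026.

\bibitem[KY16]{KY16}
S.~Katsumata and S.~Yamada.
Partitioning via non-linear polynomial functions: More compact IBEs from
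ideal lattices and bilinear maps. In \emph{ASIACRYPT}, 2016.

\bibitem[Num78]{Nummelin78}
E.~Nummelin.
A splitting technique for Harris recurrent Markov chains.
\emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete},
43, 1978.

\bibitem[Pei10]{Peikert10}
C.~Peikert.
An efficient and parallel Gaussian sampler for lattices.
In \emph{CRYPTO}, 2010.

\bibitem[Qia26]{Qian26}
C.~Qian.
Information loss is all you need: $\TC$ pseudorandomness from worst-case
lattices. arXiv:2611.05136, 2026.

\bibitem[Reg09]{Regev09}
O.~Regev.
On lattices, learning with errors, random linear codes, and cryptography.
\emph{Journal of the ACM}, 56(6), 2009. Also arXiv:2401.03703.

\bibitem[Str65]{Strassen65}
V.~Strassen.
The existence of probability measures with given marginals.
\emph{Annals of Mathematical Statistics}, 36(2), 1965.

\end{thebibliography}

\appendix
\section{Bounded Implementation}\label{app:precision}

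The main text uses exact random draws and real arithmetic. Each of the
replacements below changes the simulated table with probability $\esm$.

\paragraph{Finite laws.}
To obtain $\bar\chi$, approximate each of the $2R+1$ masses of $\chi$ on
$[-R,R]$ from below by a nonnegative dyadic rational, to within
$2^{-\lambda}$, and put the remaining mass at zero. The laws $\nu$ and
$\mu_h$ then have polynomial bit length, and so do the solutions of the
linear programs in Lemma~\ref{lem:lines}. A rational law with polynomial
support can be sampled from fair bits to within $2^{-\lambda}$ without
leaving its support. The matrix $G$ is obtained by drawing up to $\lambda$
uniform matrices and keeping the first invertible one.

\paragraph{Real numbers.}
Real numbers affect the output only through the floors of $b$ and of
$T_J\theta_J+\psi$. Modulo one, each coordinate of these quantities is a
Gaussian of variance at least one. It is therefore within $2^{-\lambda}$
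of an integer with probability $O(2^{-\lambda})$, and it suffices to
compute it to that accuracy. This requires only polynomially many bits of
each $\LWE$ response. The covariance of $\psi$ is an integer matrix with
eigenvalues between $\lambda^2(2q-4)$ and $4\lambda^2q$, so $\psi$ can be
generated to the same accuracy in polynomial time from a Cholesky
factorization.

\end{document}
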